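\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[St Venant--Kirchhoff equilibria]{On weak equilibria of St Venant--Kirchhoff bodies under arbitrary dead loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional displacement-traction problem for a St Venant--Kirchhoff material has a weak solution, whatever the size of the loads and boundary data. The solutions can be chosen with energy arbitrarily close to the infimum, even when the infimum is not attained. They need not preserve orientation.
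\end{abstract}
\maketitle

\section{Introduction}
In this paper, we consider the boundary value problem of elastostatics
\begin{equation}\label{P}
\begin{cases}
-\dv A(Du)=f & \mbox{in $\Omega$,}\\
u=u_0 & \mbox{on $\Gamma_0$,}\\
A(Du)\mathbf n=g & \mbox{on $\Gamma_1=\partial\Omega\setminus\Gamma_0$,}
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is the reference configuration, $\mathbf n$ is its outer unit normal, $u\colon\Omega\to\R^3$ is the deformation, and $f,g$ are dead loads. The first Piola--Kirchhoff stress is given by the \emph{St Venant--Kirchhoff law}
\[
A(F)=F\,S(F^TF),\qquad S(C)=\frac\lambda2\tr(C-I)\,I+\mu(C-I),
\]
with Lam\'e constants $\lambda,\mu>0$.

Let $V$ be the space of all $v\in W^{1,4}(\Omega;\R^3)$ vanishing on $\Gamma_0$. A stress field $P\in L^{4/3}(\Omega)$ is \emph{equilibrated} if
\[
\int_\Omega P:Dv\,dx=\mathcal F(v):=\int_\Omega f\cdot v\,dx+\int_{\Gamma_1}g\cdot v\,da\quad\forall\,v\in V.
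\]
A \emph{weak solution} to (\ref{P}) is a map $u\in u_0+V$ for which $A(Du)$ is equilibrated. Equivalently, $u$ is a critical point of the energy
\[
J(u)=\int_\Omega W(Du^TDu)\,dx-\mathcal F(u),\quad W(C)=\frac\lambda8(\tr(C-I))^2+\frac\mu4|C-I|^2 .
\]

This is the simplest law of nonlinear elasticity, yet neither of the two classical existence theories covers it for general data; see \cite[Chapters 6 and 7]{Ci} and \cite{Ba2}. The implicit function theorem gives solutions for small data on smooth domains \cite{Ci,Va}, and for small forces the pure displacement problem has a minimizer \cite{Ma}. That method needs $W^{2,p}$ estimates with $p>3$, which generally fail where $\Gamma_0$ meets $\Gamma_1$. Its global version \cite{HS} also needs strong ellipticity, which the law loses under compression.

The direct method of Ball \cite{Ba1} does not apply either, since the stored energy is not polyconvex \cite{Ra}, nor even rank-one convex. Le Dret and Raoult \cite{LR} computed its quasiconvex envelope, and the existence results for large data concern generalized solutions. These include minimizers of the relaxed energy and their measure-valued counterparts \cite{LR,Li,HKKS}, and the variational dual solutions of Singh, Ginster and Acharya \cite{SGA}. The pointwise formulas of \cite{GH} give a solution only if the resulting matrix field is a gradient. To our knowledge, the solvability of (\ref{P}) itself for general data has remained open.

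Our purpose is to settle this question in the class of weak solutions. We assume that
\begin{equation}\label{assume}
\begin{cases}
\mbox{$\Omega$ is a bounded Lipschitz domain and $\Gamma_0$ is measurable,}\\
\mbox{$u_0\in W^{1,4}(\Omega)$, \ $g\in L^1(\Gamma_1)$, \ $f\in L^q(\Omega)$ for some $3<q<\infty$,}\\
\mbox{$\Gamma_0$ has positive area, or $\Gamma_0=\emptyset$ and $\int_\Omega f+\int_{\partial\Omega}g=0$.}
\end{cases}
\end{equation}
The main result is the following.

\begin{thm}\label{thm:1}
Assume $(\ref{assume})$. Then for each $\eta>0$, problem $(\ref{P})$ has a weak solution $u=u_\eta$ such that
\begin{equation}\label{eta}
S(Du^TDu)\ge-\eta I\quad\mbox{a.e. in $\Omega$.}
\end{equation}
\end{thm}

The bound (\ref{eta}) on the compressive stress has a variational consequence.

\begin{thm}\label{thm:2}
The solutions of Theorem \ref{thm:1} satisfy $J(u_\eta)\to\inf_{u_0+V}J$ as $\eta\to0$. If the infimum is not attained, then $(\ref{P})$ has infinitely many weak solutions, and none of them satisfies $(\ref{eta})$ with $\eta=0$. This case occurs on every $\Omega$, with $\Gamma_0=\partial\Omega$, $f=0$ and a suitable linear map $u_0$.
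\end{thm}

Problem (\ref{P}) contains no condition of injectivity or of orientation, and we claim neither for our solutions. In general (\ref{eta}) is incompatible with $\det Du>0$ when $\eta$ is small; see Section \ref{sec:remarks}.

The proof is by convex integration \cite{Gr}, which M\"uller and \v Sver\'ak developed for constrained inclusions and for Euler--Lagrange systems \cite{MS1,MS2}. We first replace $A$ by a monotone law whose graph lies in a lamination hull of the graph of $A$. For scalar diffusion equations this technique is due to Zhang \cite{Zh} and to Kim and Yan \cite{KY1,KY2}; the connections between opposite gradients of equal flux used in \cite{KY2} are the scalar form of the folds below. Two further difficulties arise for (\ref{P}). Simple laminates do not fill an open set. Moreover, the balance of moments confines the pair $(Du,A(Du))$ to a weakly closed nonlinear constraint (see \cite{CMO}), which must be kept exactly, across folds and at its singular points.

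The paper is arranged as follows. Section \ref{sec:approach} reduces the problem to a density property and prepares the monotone law and other tools. In Section \ref{sec:geometry} we construct a relatively open hull and locate the monotone law in it. Section \ref{sec:osc} produces oscillations that preserve the balance of moments. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} discusses their scope.

\section{The density approach and some auxiliary results}\label{sec:approach}

Dividing the equation by $\mu$, we assume $\mu=1$. With $\kappa=\lambda/2>0$ and $b=1+3\kappa$, we then have
\[
S(C)=C+(\kappa\tr C-b)I.
\]
We fix $\eta>0$ and exponents $0<\alpha<\beta:=1-3/q$.

\subsection{States and the density approach}
Let $\M$ be the space of $3\times3$ matrices. A \emph{state} is a pair $z=(F,P)\in\M\times\M$. We write $P\wedge F=PF^T-FP^T$, also for column vectors, and set
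\[
\cM=\{(F,P)\,|\,P\wedge F=0\},\qquad \cM^*=\{(F,P)\in\cM\,|\,\det F\ne0\}.
\]
The graph $K$ of $A$ lies in $\cM$. For $\gamma>0$, let
\[
K_\gamma=\{(F,P)\;|\;|P-A(F)|<\gamma,\ S(F^TF)>-\eta I\}.
\]
We call $(u',P')$ a \emph{perturbation of $(u,P)$ in} an open set $D\subset\Omega$ if $u'-u$ and $P'-P$ vanish outside $D$ and, after extension by zero to $\R^3$, the first is Lipschitz and the second is bounded and divergence-free. A perturbation has the same boundary values, and $P'$ is equilibrated whenever $P$ is.

The next result is the Baire category method \cite{DM}, in the form due to Kirchheim \cite{Ki}; compare \cite[Theorem 2.1]{KY2}.

\begin{thm}\label{thm:baire}
Let $u^*\in u_0+V$ and let $P^*$ be equilibrated. Let $\mathcal A$ be a nonempty set of perturbations of $(u^*,P^*)$ in $\Omega$, with $(Du-Du^*,P-P^*)$ uniformly bounded. Suppose that for each $(u,P)\in\mathcal A$ and $\gamma>0$ there is $(u',P')\in\mathcal A$ with
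\begin{equation}\label{dens}
\|u'-u\|_{L^\infty}<\gamma,\qquad|\{x\in\Omega\,|\,(Du',P')\notin K_\gamma\}|<\gamma .
\end{equation}
Then $(\ref{P})$ has a weak solution satisfying $(\ref{eta})$.
\end{thm}

\begin{proof}
The $L^\infty$-closure $X$ of the set of first components of $\mathcal A$ is a complete metric space contained in $u_0+V$. The gradient $D\colon X\to L^1$ is a pointwise limit of continuous maps, obtained by mollifying and restricting to interior subdomains. By Baire's theorem it has a point of continuity $u$. Choose $(u_j,P_j)\in\mathcal A$ such that $u_j\to u$ uniformly and $(Du_j,P_j)\in K_{1/j}$ outside a set of measure $1/j$. Then $Du_j\to Du$ in $L^1$. Hence (\ref{eta}) holds and $P_j\to A(Du)$ in measure. As $|P_j|\le|P^*|+C$, the convergence holds in $L^{4/3}$, and so $A(Du)$ is equilibrated.
\end{proof}

\subsection{Modified stress}\label{sub:law}
Fix a smooth convex function $\vartheta$ with $\vartheta(s)=\frac12$ for $s\le0$ and $\vartheta(s)=s$ for $s\ge1$. Let $\tau=\tau(m)$ be a smooth function on $(0,\infty)$ with
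\begin{equation}\label{tau}
0<\tau(m)\le\min\{m,\tau_0\},\qquad|\tau'|\le1 .
\end{equation}
For $t\ge0$, put
\[
\sigma(t,m)=\begin{cases}\tau^3\vartheta\big((t-m)/\tau^3\big),&m>0,\\ t-m,&m\le0,\end{cases}\qquad Z(t,m)=\sigma(t,m)-(t-m).
\]
Both functions are nonnegative. They are continuous, since $Z\le m+\tau^3$ for $m>0$. We apply them to $C=F^TF$ through its eigenvalues, and define
\begin{equation}\label{law}
\tilde A(F)=F\sigma(C,m),\quad\mbox{where}\quad m+\kappa(1-\tau(m)^2)\tr Z(C,m)=b-\kappa|F|^2 .
\end{equation}
The term containing $Z$ is read as zero when $m\le0$. Let $\mathcal B=\{F\,|\,\kappa|F|^2<b\}$.

\begin{lem}\label{lem:law}
Let $\tau_0=\tau_0(\kappa)$ be small. Then $(\ref{law})$ determines a continuous function $m=m(F)$, which is positive exactly on $\mathcal B$. The map $\tilde A$ is continuous and monotone. On $\mathcal B$ it is smooth, and $D\tilde A(F)[G]:G\ge\frac14\tau^3|G|^2$. If $Z(C,m)=0$, in particular if $F\notin\mathcal B$, then $\tilde A(F)=A(F)$ and $S(C)\ge0$.
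\end{lem}

\begin{proof}
We have $0\le\vartheta'\le1$ and $0\le\vartheta-s\vartheta'\le\frac12$. Thus, for $m>0$,
\[
\sigma_t=\vartheta',\qquad\sigma_m=-\vartheta'+O(\tau^2),\qquad Z_t=\vartheta'-1,\qquad Z_m\ge-2\tau^2 .
\]
The left side of the equation for $m$ equals $m$ when $m\le0$ and is never less than $m$. For small $\tau_0$, its $m$-derivative is at least $\frac12$ on $(0,b+1)$. This gives the assertions on $m(F)$, on continuity and on smoothness. If $Z(C,m)=0$, then $\sigma(C,m)=C-mI=S(C)$.

Let $F\in\mathcal B$ and $\Sigma=\sigma(C,m)$, and denote by a dot the derivative in the direction $G$. Then
\begin{equation}\label{deriv}
D\tilde A(F)[G]:G=G\Sigma:G+\tfrac12\dot\Sigma:\dot C ,
\end{equation}
and the first term is at least $\frac12\tau^3|G|^2$. Work in an eigenbasis of $C$. The off-diagonal entries of $\dot\Sigma$ are those of $\dot C$ times divided differences of $\sigma(\cdot,m)$, which are nonnegative. Let $\vartheta_i'$ be the value of $\vartheta'$ for the $i$th eigenvalue. Then
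\[
\dot\Sigma_{ii}=\vartheta_i'\dot C_{ii}-(\vartheta_i'+O(\tau^2))\dot m,\qquad
\dot m=-\omega\sum_i(\vartheta_i'+O(\tau^2))\dot C_{ii},
\]
where $0<\omega\le2\kappa$. With $X=\sum_i\vartheta_i'\dot C_{ii}$, we obtain
\[
\dot\Sigma:\dot C\ge\omega\big(X+O(\tau^2)|G|\big)\big(X+O(\tau^2)|G|\big)\ge-C_\kappa\tau^4|G|^2 .
\]
This proves the lower bound for small $\tau_0$. Outside $\bar{\mathcal B}$, formula (\ref{deriv}) holds with $\Sigma=S(C)\ge0$, and both terms are nonnegative. A line meets $\partial\mathcal B$ at most twice, so $\tilde A$ is monotone.
\end{proof}

\subsection{The monotone problem}
The regularity statement below is of a known type \cite{AG}. We include its proof, which is the blow-up argument of \cite{Ev}.

\begin{thm}\label{thm:mono}
There is $u^*\in u_0+V$ such that $P^*=\tilde A(Du^*)$ is equilibrated. Almost every point $x$ with $Du^*(x)\in\mathcal B$ has a neighborhood on which $Du^*$ is of class $C^\alpha$.
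\end{thm}

\begin{proof}
We have $|\tilde A(F)|\le C(1+|F|^3)$ and $\tilde A(F):F\ge c|F|^4-C$. So $\tilde A$ induces a bounded, continuous, monotone and coercive operator from $V$ to its dual; if $\Gamma_0=\emptyset$ we work modulo constants. Such an operator is onto \cite[Chapter 2, Theorem 2.1]{Ln}, and this gives $u^*$.

Let $\mathcal C\subset\mathcal B$ be compact and $\Phi(G)=|G|^2+|G|^4$. For $F$ in a neighborhood of $\mathcal C$ and all $G$, Lemma \ref{lem:law} and the growth bounds give
\begin{equation}\label{struct}
\begin{split}
(\tilde A(F+G)-\tilde A(F)):G&\ge c\,\Phi(G),\\
|\tilde A(F+G)-\tilde A(F)-D\tilde A(F)[G]|&\le C(|G|^2+|G|^3).
\end{split}
\end{equation}
For a ball $B_r(x)\subset\Omega$, let $F_{x,r}$ be the mean of $Du^*$, and put
\[
E(x,r)=\fint_{B_r(x)}\Phi(Du^*-F_{x,r})+r^{2\alpha}.
\]
We claim that there is $C_0$ such that, for each $0<\theta<\frac14$,
\begin{equation}\label{decay}
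E(x,\theta r)\le C_0\theta^2E(x,r)+(\theta r)^{2\alpha}
\end{equation}
whenever $F_{x,r}\in\mathcal C$ and $E(x,r)$ is small enough, depending on $\theta$.

Consider a sequence of such balls with $\epsilon_k^2=E(x_k,r_k)\to0$ and means $F_k\to F$. Let
\[
v_k(y)=\frac{u^*(x_k+r_ky)-r_kF_ky-c_k}{\epsilon_kr_k},
\]
with $c_k$ chosen so that $v_k$ has mean zero on $B_1$. Then $\int_{B_1}(|Dv_k|^2+\epsilon_k^2|Dv_k|^4)\le C$, and the rescaled body forces have $L^q$-norm at most $Cr_k^{\beta-\alpha}$. By (\ref{struct}), a subsequence converges weakly in $H^1$ to a solution $v$ of the elliptic system $\dv D\tilde A(F)[Dv]=0$. Hence $|v-\bar v|\le C\theta^2$ on $B_{2\theta}$, where $\bar v$ is the first Taylor polynomial of $v$ at $0$. Test the equation for $v_k$ with $\chi^4(v_k-\bar v)$, where $\chi$ is a cutoff between $B_\theta$ and $B_{2\theta}$. By (\ref{struct}) and Young's inequality,
\[
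\epsilon_k^{-2}\fint_{B_\theta}\Phi(\epsilon_kD(v_k-\bar v))\le C\fint_{B_{2\theta}}\Big(\frac{|v_k-\bar v|^2}{\theta^2}+\epsilon_k^2\frac{|v_k-\bar v|^4}{\theta^4}\Big)+o(1).
\]
Since $v_k\to v$ in $L^4$, the right side is at most $C\theta^2+o(1)$. Replacing $D\bar v$ by the mean of $Dv_k$ on $B_\theta$ costs only a constant factor. The claim follows by contradiction.

Choose $\theta$ with $2C_0\theta^2\le\theta^{2\alpha}$. Let $x_0$ be an $L^4$-Lebesgue point of $Du^*$ with $Du^*(x_0)$ in the interior of $\mathcal C$. For a small $r$ and all $x$ near $x_0$, induction in (\ref{decay}) shows that $F_{x,\theta^jr}\in\mathcal C$ and $E(x,\theta^jr)\le2\theta^{2\alpha j}E(x,r)$ for all $j$. Campanato's criterion completes the proof.
\end{proof}

\subsection{Bogovski\u\i's operator}
For a bounded set $B$, let
\[
\|e\|_{\alpha,B}=\sup_B|e|+(\operatorname{diam}B)^\alpha[e]_{C^\alpha(B)}.
\]
Let $D\subset\R^3$ be bounded, open and convex, and let $d(x)=\dist(x,\partial D)$. We use the dilation invariant norm
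\[
\|e\|_{*,D}=\sup_{x\in D}\|e\|_{\alpha,B_{d(x)/2}(x)} .
\]
Any smaller fraction of $d(x)$ gives an equivalent norm. Fix $\omega\in C_c^\infty(D)$ with integral one, supported in a small ball, and let
\[
\mathcal Re(x)=\int_De(y)(x-y)\int_1^\infty\omega(y+t(x-y))\,t^2\,dt\,dy .
\]
We recall from \cite{CM} that $\dv\mathcal Re=e$ if $\int_De=0$, and that $\mathcal R$ is a pseudodifferential operator of order $-1$. It is bounded from $L^q(D)$ to $W_0^{1,q}(D)$, and from the $C^\alpha(\R^3)$ functions supported in $\bar D$ to $C^{1,\alpha}$.

By the formula, the $x$-derivatives of order $k$ of the kernel are bounded by $C|x-y|^{-2-k}$. If $y+t(x-y)\in\operatorname{supp}\omega$ with $t\ge1$, then $|x-y|\le C/t$, and $d(x)\ge c/t$ by convexity. Thus
\begin{equation}\label{local}
\mbox{the kernel vanishes unless $|x-y|\le Cd(x)$.}
\end{equation}

\begin{lem}\label{lem:bog}
\emph{(i)} $\|D\mathcal Re\|_{*,D}\le C\|e\|_{*,D}$.

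\emph{(ii)} Let $\rho_\ell=\min\{\ell,d\}$. Suppose that $|e_\ell|\le h\rho_\ell$ for a fixed $h\in L^q(D)$, and that $e_\ell/\ell\rightharpoonup0$ in $L^q$ as $\ell\to0$. Then, uniformly in $x\in D$,
\[
\|\mathcal Re_\ell\|_{\alpha,B_{\rho_\ell(x)/2}(x)}=o(\rho_\ell(x)).
\]
\end{lem}

\begin{proof}
(i) Let $\|e\|_{*,D}=1$, $x\in D$ and $r=d(x)$. Take a cutoff $\chi$ between $B_{r/4}(x)$ and $B_{r/2}(x)$. Then $|\mathcal R(\chi e)|\le Cr$ and $[D\mathcal R(\chi e)]_{C^\alpha}\le Cr^{-\alpha}$, so $|D\mathcal R(\chi e)|\le C$ by interpolation. On $B_{r/8}(x)$, the kernel bounds and (\ref{local}) give $|D^k\mathcal R((1-\chi)e)|\le Cr^{1-k}$ for $k=1,2$.

(ii) Let $r=\rho_\ell(x)$. By (\ref{local}), $\mathcal Re_\ell$ is unchanged on $B_{d(x)/2}(x)$ if we restrict $e_\ell$ to a ball $B_{C'd(x)}(x)$. The restriction has $L^q$-norm at most $Cr$. Its image under $\mathcal R$ therefore has $C^\beta$-norm at most $Cr$, and it vanishes on $\partial D$. Hence the norm in question is at most $|\mathcal Re_\ell(x)|+Cr^{1+\beta}$, and $|\mathcal Re_\ell(x)|\le Cr\,d(x)^\beta$. This settles the case $d(x)\le\ell$. If $d(x)>\ell$, we use that $\mathcal Re_\ell/\ell\to0$ uniformly, by compactness of the embedding $W^{1,q}\subset C^0$.
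\end{proof}

\subsection{Quadratic splines}
By a \emph{spline} we mean a compactly supported function in $W^{2,\infty}(\R^3)$ whose Hessian is locally constant off finitely many planes. The following is a standard property of box splines \cite{BHR}.

\begin{lem}\label{lem:spline}
For $H\in C_c^\infty(\R^3)$ there are splines $H_h$, supported within distance $O(h)$ of $\operatorname{supp}H$, such that $D^2H_h\to D^2H$ in $L^\infty$ as $h\to0$.
\end{lem}

\begin{proof}
Any three of the vectors $v_j=(1,j,j^2)$, $0\le j\le4$, are independent. Let $L$ be the density of the image of Lebesgue measure on $[0,1]^5$ under $t\mapsto\sum t_jv_j$. For $i\ne j$, the derivative $\partial_{v_i}\partial_{v_j}L$ is the second difference, with steps $v_i$ and $v_j$, of the normalized indicator $L_{ij}$ of the parallelepiped spanned by the other three vectors. The integer translates of $L_{ij}$ sum to one. Put $H_h(x)=\sum_{n\in\mathbb Z^3}H(hn)L(x/h-n)$. After summation by parts, $\partial_{v_i}\partial_{v_j}H_h(x)$ is a piecewise constant convex combination of second difference quotients of $H$ at points near $x$. Finally, these mixed derivatives span all second derivatives, because each $v_i$ is a combination of the other $v_j$.
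\end{proof}

\section{Geometry of the lamination hull}\label{sec:geometry}

\subsection{Fibres and reducible sets}
Let $\xi$ be a unit vector, completed to an orthonormal basis by $t_1,t_2$. Then
\[
P\wedge F=P\xi\wedge F\xi+Pt_1\wedge Ft_1+Pt_2\wedge Ft_2 .
\]
Fix $P\xi$ and independent vectors $Ft_1,Ft_2$. The right side is then a linear map of $(F\xi,Pt_1,Pt_2)$ onto the skew matrices. Thus the open subset of $\cM$ on which $F|_{\xi^\perp}$ is injective is a vector bundle, with projection $(F,P)\mapsto(F|_{\xi^\perp},P\xi)$. We call its fibres the \emph{$\xi$-fibres}. On each of them $\det F$ is a nonzero linear function.

Let $\V$ be an open subset of $\cM^*$. Denote by $\widehat\V$ the union of all closed segments whose endpoints lie in $\V$ and in a common fibre, for some $\xi$. By local triviality of the bundles, $\widehat\V$ is open in $\cM$. Define
\[
\V^{(0)}=\V,\qquad\V^{(k+1)}=\widehat{\V^{(k)}}\cap\cM^*,\qquad\V^{lc}=\bigcup_{k\ge0}\V^{(k)} .
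\]
Fix $M_0$ larger than the norm of every state $(F,FS(X))$ with $X$ symmetric, $F^TF\le X$ and $\kappa\tr X\le2b$.

\begin{defn}
An open set $\V\subset\cM^*\cap\{|z|<M_0\}$ is \emph{reducible} if $\V\subset(\V\cap K_\gamma)^{lc}$ for every $\gamma>0$. The union of all reducible sets is denoted by $\U$.
\end{defn}

Both $\U$ and $\U^{lc}$ are reducible. Hence
\begin{equation}\label{U}
\U=\widehat\U\cap\cM^*=(\U\cap K_\gamma)^{lc}\quad\forall\,\gamma>0 .
\end{equation}
The set $\U$ is invariant under $(F,P)\mapsto(OFO',OPO')$ for orthogonal $O,O'$. Moreover, $\widehat\U$ meets each fibre in an open convex set. Indeed, the endpoints of a segment in a fibre can be moved slightly into $\cM^*$ while a given interior point is kept fixed.

\begin{lem}\label{lem:cone}
Let $z_1=(F,A(F))\in\cM^*$ satisfy $|z_1|<M_0$ and $\Sigma:=S(F^TF)>-\eta I$. Suppose that the acoustic tensor
\[
(\xi\cdot\Sigma\xi)I+FF^T+(1+2\kappa)F\xi\otimes F\xi
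\]
is invertible. Then $(z_1,z_2]\subset\widehat\U$ for every $z_2\in\widehat\U$ in the $\xi$-fibre of $z_1$.
\end{lem}

\begin{proof}
The acoustic tensor is the derivative at $0$ of $a\mapsto A(F+a\otimes\xi)\xi$. By the implicit function theorem, $K$ is a smooth section of the bundle near $z_1$. Consider all open segments $(z_1',z_2')$ in $\xi$-fibres such that $z_1'\in K$ satisfies the hypotheses and $z_2'\in\U$. Let $\V$ be the set of their points in $\cM^*$.

The set $\V$ is open. To see this, move a point $(1-t)z_1'+tz_2'$ slightly, let $z_1'$ follow the section, and solve for $z_2'$ with $t$ fixed. Also, each point of $\V$ lies between a point of $\U$ and a point of $\V\cap K_\gamma$. So $\V\cup\U$ is reducible, and $\V\subset\U$. The fibre of $z_1$ meets $\widehat\U$, hence $\U$. Therefore $z_1$ lies in the closure of the open convex set in which this fibre meets $\widehat\U$, and the lemma follows.
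\end{proof}

\subsection{A first reducible set}
A state in $\cM^*$ has the form $(F,F\Sigma)$ with a unique symmetric $\Sigma$. Define its \emph{defect} $R$ by
\[
\Sigma=S(F^TF+R),
\]
so that $R=0$ exactly on $K$. Let $\Psi=\Sigma:R$ and
\[
\mathcal H=\{z\in\cM^*\,|\,R>0,\ \Psi=0,\ \Sigma\ne0,\ \Sigma>-\eta I\}.
\]

\begin{lem}\label{lem:seed}
Each point of $\mathcal H$ has a neighborhood in $\cM^*$ in which all states with $\Psi<0$ belong to $\U$.
\end{lem}

\begin{proof}
1. For fixed $F$, the function $\Psi$ is a quadratic polynomial in $\Sigma$ with positive definite Hessian. If $T\ne0$ is symmetric and singular, the line $t\mapsto(F,F(\Sigma+tT))$ lies in a fibre. Let $\V$ be the set of states with $\Psi<0$ such that, for some such $T$, both zeros of $\Psi$ on this line belong to $\mathcal H$. This set is open. On $\mathcal H$ the matrix $\Sigma$ is indefinite, so $\kappa\tr(F^TF+R)<b$. Hence $|z|<M_0$ on $\V$.

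Given $z_0\in\mathcal H$, choose $T\ne0$ with $Te_3=0$ and $D_\Sigma\Psi(z_0)[T]=0$. Then $\Psi$ has a double zero at $z_0$ along the line. It follows that all states near $z_0$ with $\Psi<0$ belong to $\V$. It remains to show that $\V$ is reducible.

2. Let $z_0=(F_0,F_0\Sigma_0)\in\mathcal H$ have defect $R_0$, and let $\gamma>0$. For small $\epsilon>0$, the compact set
\[
\mathcal C=\{(F,F\Sigma_0)\,|\,F^TF=F_0^TF_0+(1-\epsilon)R_0\}
\]
lies in $\mathcal H\cap K_\gamma$. Let $z=(F,F\Sigma)$ be close to $z_0$, with $\Psi<0$. The matrix
\[
R_1=(1-\epsilon)\big(R-\Psi\,\Sigma/|\Sigma|^2\big)
\]
is positive definite, and $\Sigma:R_1=0$. The trace-free matrix $R_1^{1/2}\Sigma R_1^{1/2}$ has zero diagonal in some orthonormal basis. Applying $R_1^{1/2}$ to that basis, we get
\[
R_1=\sum_{i=1}^3\xi_i\otimes\xi_i,\qquad\xi_i\cdot\Sigma\xi_i=0 .
\]
Put $F_t=F+tF^{-T}\xi_1\otimes\xi_1$. Since $\xi_1\cdot\Sigma\xi_1=0$, the line $(F_t,F_t\Sigma)$ lies in a fibre. Also
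\[
F_t^TF_t=F^TF+(2t+t^2|F^{-T}\xi_1|^2)\,\xi_1\otimes\xi_1 ,
\]
and the coefficient equals one for one positive and one negative $t$. We split $z$ into these two states, and repeat with $\xi_2$ and $\xi_3$. In the eight final states $F^TF$ has increased by $R_1$, while $\Sigma$ and $\Psi$ are unchanged. They approach $\mathcal C$ as $z\to z_0$, so by Step 1 they lie in $\V\cap K_\gamma$. Thus $z\in(\V\cap K_\gamma)^{lc}$.

3. Each point of $\V$ lies on a segment in a fibre with endpoints in $\mathcal H$ and with $\Psi<0$ in its interior. By Step 2, the interior points near both ends belong to $(\V\cap K_\gamma)^{lc}$. Hence so does the given point.
\end{proof}

\subsection{Folds along one axis}
Let $a=(a_1,a_2)$ satisfy $a_1a_2\ne0$ and $\kappa|a|^2<b$, and define $c>0$ by $(1+\kappa)c^2=b-\kappa|a|^2$. Consider the states
\[
z(a,p;s,y)=\big(\diag(a_1,a_2,s),\ \diag(a_1(a_1^2-m),\,a_2(a_2^2-m),\,p)\big),
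\]
where $m=(1+\kappa)c^2-\kappa y$. For fixed $(a,p)$ they form a plane in an $e_3$-fibre, with affine coordinates $(s,y)$. Such a state lies in $K$ if $y=s^2$ and
\begin{equation}\label{cubic}
(1+\kappa)\,s\,(s^2-c^2)=p .
\end{equation}
For small $p$, this cubic has roots $s_-<s_0<s_+$ near $-c,0,c$. The chord joining the points $(s_\pm,s_\pm^2)$ is given by
\[
y=s^2+\Delta(s),\qquad\Delta(s)=(s_+-s)(s-s_-).
\]

\begin{lem}\label{lem:axis}
Suppose that $\bar a$ satisfies $\bar a_1^2,\bar a_2^2\ge c(\bar a)^2>0$. Then there is $\delta_0>0$ such that, for all $(a,p)$ near $(\bar a,0)$, we have $z(a,p;s,y)\in\widehat\U$ whenever
\[
s_-<s<s_+,\qquad1-\delta_0<\frac{y-s^2}{\Delta(s)}<1 .
\]
\end{lem}

\begin{proof}
Let $E(a,p)=\{(s,y)\,|\,z(a,p;s,y)\in\widehat\U\}$. This set is open and convex. For $(a,p)=(\bar a,0)$, the two states at $(s_\pm,s_\pm^2)$ have $\Sigma\ge0$ and $\kappa|F|^2<b$, and their acoustic tensors are positive definite. So Lemma \ref{lem:cone} applies to these states for all $(a,p)$ near $(\bar a,0)$. Hence, for such $(a,p)$, the closure of $E(a,p)$ contains the chord as soon as $E(a,p)\ne\emptyset$. In Steps 1 and 2 we take $a=\bar a$.

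1. We show that $E(a,p)\ne\emptyset$ for some arbitrarily small $p\ne0$. For small $t,r>0$, let $\Sigma=S(\diag(a_1^2+r,a_2^2+r,c^2-t))$. Its entries are
\[
\Sigma_i=a_i^2-c^2+(1+2\kappa)r-\kappa t\quad(i=1,2),\qquad\Sigma_3=2\kappa r-(1+\kappa)t .
\]
Take $r=t^2$ if $|a|^2>2c^2$, and $r=t/2$ if $|a|^2=2c^2$. In both cases, for small $t$,
\[
\Sigma_1+\Sigma_2>0>\Sigma_3,\qquad\Sigma>-\eta I,\qquad r':=r(\Sigma_1+\Sigma_2)/|\Sigma_3|=O(t).
\]
With $F=\diag(a_1,a_2,s)$, the state $(F,F\Sigma)$ has defect $\diag(r,r,c^2-t-s^2)$. It lies in $\mathcal H$ when $s=(c^2-t-r')^{1/2}$. For slightly smaller $s$ we have $\Psi<0$, so it lies in $\U$ by Lemma \ref{lem:seed}. This state equals $z(a,p;s,y)$ for $p=s\Sigma_3$ and some $y$.

2. Fix such a $p$, so that $s_0\ne0$. The chord crosses the axis $s=0$ at height
\[
-s_+s_-=c^2-s_0^2<c^2 .
\]
The open convex set $E(a,p)$ has points on both sides of this axis, and its closure contains the crossing point. It therefore contains a point $(0,y_1)$ with $y_1<c^2$. By reflection, $(0,y_1)\in E(a,-p)$. For small $s\ne0$, the two states $z(a,\pm p;s,y_1)$ thus lie in $\U$. They differ only in $P_{33}$, so they lie in one $e_1$-fibre. Taking their midpoint gives $(s,y_1)\in E(a,0)$. By convexity, $(0,y_1)\in E(a,0)$.

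3. Since $\widehat\U$ is open in $\cM$, we have $(0,y_1)\in E(a,p)$ for all $(a,p)$ near $(\bar a,0)$. So $E(a,p)$ contains the open triangle with vertices $(0,y_1)$ and $(s_\pm,s_\pm^2)$. The first vertex stays a fixed distance below the chord. Hence the triangle contains the stated region when $\delta_0$ is small.
\end{proof}

\subsection{Position of the modified stress in the hull}
We now fold along all three axes.

\begin{thm}\label{thm:diag}
For each $m_1>0$ there is $\Lambda=\Lambda(m_1)\ge1$ with the following property. Let $a_i\ne0$ and $Z_i\ge0$ for $i=1,2,3$, with $\bar Z=\sum_iZ_i>0$. Let $Y=(1-\delta)\bar Z$, and put
\begin{equation}\label{param}
m=b-\kappa\Big(\sum_ia_i^2+Y\Big),\qquad\Sigma_i=a_i^2+Z_i-m .
\end{equation}
Suppose that $m\ge m_1$, that all $\Sigma_i\ge0$, and that for some $\epsilon>0$,
\[
\Lambda\epsilon\le\delta\le1/\Lambda,\qquad\Sigma_i\le\epsilon\ \mbox{ whenever }\ Z_i>0 .
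\]
Then $(\diag(a_i),\diag(a_i\Sigma_i))\in\U$.
\end{thm}

\begin{proof}
All the quantities are bounded, and $\epsilon\le\Lambda^{-2}$. The constants in $O(\cdot)$ depend only on $\kappa$ and $m_1$.

1. Fix $i$ with $Z_i>0$, and let $p=a_i\Sigma_i$. For $0\le t\le2Z_i$, consider (\ref{cubic}) with
\[
(1+\kappa)c^2=m+\kappa(a_i^2+t).
\]
Since $c$ is bounded below, the roots satisfy $s_\pm=\pm c+O(\epsilon)$ and $s_0=O(|p|)$. Factoring the cubic and evaluating at $a_i$, we find
\[
(1+\kappa)\Delta(a_i)(a_i-s_0)=p-(1+\kappa)a_i(a_i^2-c^2)=a_i(Z_i+\kappa t).
\]
As $s_0/a_i=O(\epsilon)$, this gives
\begin{equation}\label{Delta}
\Delta(a_i)=\frac{Z_i+\kappa t}{1+\kappa}\,(1+O(\epsilon))>0 .
\end{equation}
In particular $s_-<a_i<s_+$. By the intermediate value theorem we can choose $t$ with $\Delta(a_i)=t$. Then $t=Z_i(1+O(\epsilon))$, and $(a_i,a_i^2+t)$ lies on the chord.

Define two new states by (\ref{param}), with $(a_i,Z_i,Y)$ replaced by $(s_\pm,0,Y-t)$. Their values of $m$ are $m_\pm=(1+\kappa)c^2-\kappa s_\pm^2$. By (\ref{cubic}) both have $P_{ii}=p$, so they lie in the $e_i$-fibre of the given state. The pair $(a_i,m)$ is a convex combination of the pairs $(s_\pm,m_\pm)$, and the other diagonal entries of $P$ are affine in $m$. Hence the given state lies between the new ones. Finally, $a_i^2+t=m+O(\epsilon)$, so $s_\pm^2=m+O(\epsilon)$. Thus $m$ and all $\Sigma_j$ change by $O(\epsilon)$.

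2. We may assume that $Z_3$ is the largest $Z_i$. Step 1 used only boundedness, a lower bound for $m$, and $\Sigma_i=O(\epsilon)$. So we can apply it for $i=1$ and then for $i=2$, omitting an index if $Z_i=0$. We obtain at most four states, and by (\ref{U}) it suffices to show that they lie in $\widehat\U$. Each has the form $z(a',p;a_3,a_3^2+Y')$, where
\[
p=O(\epsilon),\qquad Y'=Z_3-(\delta+O(\epsilon))\bar Z .
\]
For large $\Lambda$ we have $0<Y'<Z_3$. Formula (\ref{Delta}), with $i=3$ and $t=Y'$, gives $s_-<a_3<s_+$ and
\[
1-\frac{Y'}{\Delta(a_3)}=\frac{Z_3-Y'}{Z_3+\kappa Y'}+O(\epsilon)\in\Big[\frac{\delta}{2(1+\kappa)},\,4\delta\Big].
\]
Furthermore, $c(a')^2=m+O(\delta)$ and $(a_j')^2\ge m-O(\epsilon)$ for $j=1,2$. Therefore, as $\Lambda\to\infty$, the pair $(a',p)$ approaches the compact set
\[
\{(\bar a,0)\,|\,\bar a_1^2,\bar a_2^2\ge c(\bar a)^2\ge m_1\}.
\]
Finitely many of the neighborhoods in Lemma \ref{lem:axis} cover this set. The conclusion follows for large $\Lambda$.
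\end{proof}

We may take $\Lambda$ nonincreasing in $m_1$. From now on, $\tau$ is a fixed smooth function satisfying (\ref{tau}) and
\[
\tau(m)\le\frac1{4\Lambda(m)} .
\]

\begin{cor}\label{cor:law}
Suppose that $Z(F^TF,m(F))\ne0$. Let $F=OU$ be a polar decomposition, and let $\Pi$ be the orthogonal projection onto $\ker F$. Then
\[
(F+OG,\tilde A(F))\in\U
\]
for every small symmetric $G=\Pi G\Pi$ such that $U+G$ is invertible. In particular, $(F,\tilde A(F))\in\U$ if $F$ is invertible.
\end{cor}

\begin{proof}
By invariance, we may assume that $O=I$ and that $F=\diag(a_i)$ and $G$ are diagonal. By (\ref{law}), the state $(F,\tilde A(F))$ is given by (\ref{param}) with $Z_i=Z(a_i^2,m)$ and $\delta=\tau^2$. If $Z_i>0$, then $\Sigma_i\le\epsilon:=\tau^3$. So Theorem \ref{thm:diag} applies when $F$ is invertible.

Let $k=\dim\ker F\ge1$. For the $k$ indices with $a_i=0$ we have $Z_i=m+\tau^3/2$, whence $\bar Z\ge k\tau$. For these indices replace $a_i$ by $G_{ii}$ and $Z_i$ by $m-G_{ii}^2$. Also replace $Y$ by $Y-|G|^2$. Then $m$ is unchanged and the corresponding $\Sigma_i$ vanish, so the new data describe $(F+G,\tilde A(F))$. As $G\to0$, the new value of $\delta$ tends to
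\[
\frac{\tau^2\bar Z-k\tau^3/2}{\bar Z-k\tau^3/2}\in[\tau^2/2,\tau^2].
\]
Thus Theorem \ref{thm:diag} applies for small $G$.
\end{proof}

\section{Oscillations preserving the balance of moments}\label{sec:osc}

\subsection{Potentials}
A \emph{potential} at $z_0\in\cM$ is a linear map $\cL(G)=(TG,\mathcal Q(G))$ from symmetric matrices to states, with $T\in\M$, such that
\[
z_0+\cL(G)\in\cM\quad\forall\,G,\qquad\mathcal Q(\zeta\otimes\zeta)\zeta=0\quad\forall\,\zeta\in\R^3 .
\]
A homogeneous quadratic vector field $\mathbf q(\zeta)$ orthogonal to $\zeta$ equals $\frac13(\curl\mathbf q)\times\zeta$. Applying this to the rows of $\mathcal Q(\zeta\otimes\zeta)$, we see that for $H\in W^{2,\infty}$,
\begin{equation}\label{pot}
\cL(D^2H)=(D\varphi,\curl\psi),
\end{equation}
where $\varphi$ and $\psi$ are fixed linear functions of $\nabla H$ and the curl acts on rows.

\begin{lem}\label{lem:pot}
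\emph{(i)} Let $z_0=(F_0,P_0)\in\cM^*$ and $z_1=(F_1,P_1)$ lie in one $\xi$-fibre, with $\det F_1\ne\det F_0$. Then there is a potential at $z_0$ such that $\cL(\xi\otimes\xi)$ is a nonzero multiple of $z_1-z_0$.

\emph{(ii)} Let $F=OU$ and $\Pi$ be as in Corollary \ref{cor:law}. Then there is a potential at $(F,\tilde A(F))$ such that $\cL(G)=(OG,0)$ whenever $G=\Pi G\Pi$.
\end{lem}

\begin{proof}
(i) Since the determinants differ, a multiple of $z_1-z_0$ has the form $(F_0k\otimes\xi,Q)$ with $k\cdot\xi=1$. Write $Q=P_0(I-\xi\otimes k)+F_0N$. Then $N\xi=0$. The matrix
\[
(P_0+Q)(F_0+F_0k\otimes\xi)^T=2P_0F_0^T+F_0NF_0^T
\]
is symmetric, hence so is $N$. For symmetric $G$, put $w=Gk$ and
\begin{align*}
N_G&=(k\cdot w)N-Nw\otimes k-k\otimes Nw+(N:G)\,k\otimes k,\\
\cL(G)&=\big(F_0k\otimes w,\ P_0((k\cdot w)I-w\otimes k)+F_0N_G\big).
\end{align*}
Substitution gives $\cL(\xi\otimes\xi)=(F_0k\otimes\xi,Q)$ and $\mathcal Q(\zeta\otimes\zeta)\zeta=0$. For $(F,P)=z_0+\cL(G)$,
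\[
PF^T=(1+k\cdot w)P_0F_0^T+F_0(N_G+N_Gw\otimes k)F_0^T .
\]
This is symmetric, because $N_Gw$ is parallel to $k$.

(ii) We can write $\tilde A(F)=F\Sigma$ with $\Sigma$ symmetric and $\Sigma\Pi=0$. Take
\[
\cL(G)=\big(O\Pi G,\ O(\Pi G\Sigma-(\Sigma:G)\Pi)\big).
\]
Then $\mathcal Q(\zeta\otimes\zeta)\zeta=0$, and $\mathcal Q(G)=0$ when $G=\Pi G\Pi$. The perturbed state $(F',P')$ satisfies $P'F'^T=F'\Sigma F'^T-(\Sigma:G)\,O\Pi G\Pi O^T$, which is symmetric.
\end{proof}

\subsection{Correction of the moments}
Potentials are exact only at constant states. The next lemma removes the error caused by a variable state.

\begin{lem}\label{lem:corr}
Let a ball $D$ be cut by finitely many planes into open cells $D_j$, and put $\|\cdot\|_*=\max_j\|\cdot\|_{*,D_j}$. Let $v\colon D\to\R^3$ be continuous, and affine on each $D_j$ with invertible gradient $F_j$. Then there are $\gamma_0,C>0$ with the following property. If $v'$ is Lipschitz with $\|Dv'-Dv\|_*\le\gamma_0$, and $e$ is a skew matrix field with $\|e\|_*<\infty$ and $\int_De=0$, then there is a field $Q$, vanishing outside $D$ and divergence-free in $\R^3$, such that
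\[
Q\wedge Dv'=e,\qquad\|Q\|_*\le C\|e\|_* .
\]
\end{lem}

\begin{proof}
The fields $Q$ and $e$ of the stated types, with finite norm, form two Banach spaces. The operator $Q\mapsto Q\wedge Dv'$ maps the first into the second, since the rows of $Q$ are orthogonal to gradients. Surjectivity, with a uniform bound, persists under small perturbations in operator norm. So it suffices to prove surjectivity for $v'=v$.

1. Consider the tuples $(\int_{D_j}Q\wedge F_j)_j$ with $Q\in C_c^\infty(D)$ divergence-free. Suppose that a tuple of skew matrices $\omega_j$ annihilates them all. Then the field equal to $\omega_jF_j$ on $D_j$ is a gradient in $D$. If $D_j$ and $D_k$ share a face, then $\omega_jF_j=\omega_kF_k$ and $F_j=F_k$ on its tangent plane. Hence the skew matrix $\omega_j-\omega_k$ vanishes on a plane, and so it is zero. Thus all $\omega_j$ are equal, which means that every tuple with sum zero is attained. We may therefore assume that $\int_{D_j}e=0$ for each $j$.

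2. Fix a cell. The substitution $y=F_jx$, $Q\mapsto QF_j^T$ reduces the problem on this cell to the case $F_j=I$. By Lemma \ref{lem:bog}(i), $e_{ik}=\sum_l\partial_lM_{ikl}$, where $M$ is skew in $i,k$, is Lipschitz, vanishes on the boundary of the cell, and has $\|DM\|_*<\infty$. Following Belinfante \cite{Be}, set
\[
Q_{ik}=\frac12\sum_l\partial_l(M_{ikl}-M_{ilk}-M_{kli}).
\]
Then $Q-Q^T=e$. The bracket is skew in $k,l$, so the extension of $Q$ by zero is divergence-free. Summing over the cells completes the proof.
\end{proof}

\subsection{Patterns and their insertion}
Let $L$ be a spline supported in a ball $B_{r_0}(0)$ with $r_0\ge2$. On $B=(0,1)^3$, let $\rho_\ell=\min\{\ell,\dist(\cdot,\partial B)\}$. Tile $B$ by the maximal dyadic cubes $x_\nu+r_\nu[0,1)^3\subset B$ on which $\rho_\ell\ge100r_0r_\nu$. The balls $B_\nu=B_{r_0r_\nu}(x_\nu)$ contain the closures of these cubes. As $\rho_\ell$ is $1$-Lipschitz,
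\[
99\,r_0r_\nu\le\rho_\ell\le203\,r_0r_\nu\quad\mbox{on $B_\nu$.}
\]
So intersecting balls have comparable radii, and each ball meets a bounded number of others. We can therefore give them colors $j(\nu)\in\{1,\dots,n_0\}$, with $n_0$ independent of $\ell$, so that balls of the same color are disjoint. Given weights $t_1,\dots,t_{n_0}\in\R$, put
\[
H_\ell(x)=\sum_\nu t_{j(\nu)}\,r_\nu^2\,L\Big(\frac{x-x_\nu}{r_\nu}\Big).
\]
Then $|H_\ell|\le C\rho_\ell^2$ and $|\nabla H_\ell|\le C\rho_\ell$. Up to translation and dilation, only finitely many functions $H_\ell|_{B_\nu}$ occur as $\ell$ and $\nu$ vary.

A \emph{pattern} consists of $L$, the weights and an invertible matrix $\Theta$. Its \emph{boxes} are the translates and dilates of $\Theta^{-1}(0,1)^3$. We transplant $H_\ell(\Theta x)$ to each box by the scaling that preserves second derivatives, and again call it $H_\ell$. The Hessians of all these functions take values a.e. in one finite set $\mathcal G$.

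\begin{thm}\label{thm:insert}
Let $\cL$ be a potential at $z_0$, let a pattern with $z_0+\cL(\mathcal G)\subset\cM^*$ be given, and let $\epsilon>0$. Suppose that, near a point $x_0$, the field $z=(Du,P)$ is of class $C^\alpha$, takes values in $\cM$ and satisfies $-\dv P=f$, and that $z(x_0)=z_0$.

Then for every small box $B$ centered at $x_0$ there are $\ell>0$ and a perturbation $(u',P')$ of $(u,P)$ in $B$ with the following property. On an open subset of $B$ of full measure, $z'=(Du',P')$ is locally $C^\alpha$, takes values in $\cM$, and satisfies
\[
|z'-z_0-\cL(D^2H_\ell)|<\epsilon .
\]
\end{thm}

\begin{proof}
The substitution $y=\Theta x$, $(F,P)\mapsto(F\Theta^{-1},P\Theta^T)$ preserves $\cM$, the form of the equilibrium equation and the notion of a potential. After a translation and a dilation we may thus assume $B=(0,1)^3$. The number $\omega=\|z-z_0\|_{\alpha,B}$ tends to zero with the size of the original box. We keep that box fixed and let $\ell\to0$. The constants $C$ below depend neither on the box nor on $\ell$.

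1. Let $\varphi,\psi$ be given by (\ref{pot}) with $H=H_\ell$. They are uniformly Lipschitz, and $|\varphi|+|\psi|\le C\rho_\ell$. Since $|H_\ell|\le C\ell^2$, we have $\varphi/\ell\to0$ weakly$^*$ in $L^\infty$. Hence $\int_Bf\wedge\varphi=o(\ell)$. The map $w\mapsto\int_Bf\wedge w$ has the same range on $L^\infty$ as on some fixed finite-dimensional subspace of $C_c^\infty(B;\R^3)$. We can therefore choose $w=w_\ell$ in that subspace with
\[
\int_Bf\wedge(\varphi+w)=0,\qquad\|w\|_{C^2}=o(\ell).
\]
Set $u'=u+\varphi+w$.

2. Let $e=(P+\curl\psi)\wedge Du'$ and $z_0=(F_0,P_0)$. Both $z$ and $z_0+\cL(D^2H_\ell)$ lie in $\cM$, so
\begin{equation}\label{error}
e=(P-P_0)\wedge D\varphi+P\wedge Dw+\curl\psi\wedge(Du-F_0+Dw).
\end{equation}
For the rows $P^i,\psi^i$ and a Lipschitz scalar function $h$, we have
\[
P^i\cdot\nabla h=\dv(hP^i)+f^ih,\qquad\curl\psi^i\cdot\nabla h=\dv(\psi^i\times\nabla h),
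\]
and the first identity also holds for $P-P_0$. Thus $e=\dv M'+f\wedge(\varphi+w)$, where $M'$ is a sum of bilinear expressions in $(P-P_0,\varphi)$, $(P,w)$ and $(\psi,Du-F_0+Dw)$. Put
\[
M=M'+\mathcal R\big(f\wedge(\varphi+w)\big),
\]
with Bogovski\u\i's operator for $B$. By Step 1 and Lemma \ref{lem:bog}(ii),
\begin{equation}\label{couple}
e=\dv M,\qquad\|M\|_{\alpha,B_\nu}\le(C\omega+o(1))\,r_\nu ,
\end{equation}
uniformly in $\nu$.

3. Take a partition of unity $\chi_\nu\in C_c^\infty(B_\nu)$ on $B$, with $|D^k\chi_\nu|\le Cr_\nu^{-k}$ for $k\le2$. The skew fields
\[
e_\nu=\dv(\chi_\nu M)=\chi_\nu e+M\nabla\chi_\nu
\]
have mean zero, and their sum is $e$. On $B_\nu$, the map $v=F_0x+\varphi$ satisfies the hypotheses of Lemma \ref{lem:corr}. Only finitely many configurations occur up to scaling, so the constants in that lemma are independent of $\nu$ and $\ell$. By (\ref{error}) and (\ref{couple}),
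\[
\|e_\nu\|_*+\|Du'-Dv\|_*\le C\omega+o(1)\quad\mbox{on $B_\nu$.}
\]
For small $\omega$ and $\ell$ we obtain divergence-free fields $Q_\nu$, vanishing outside $B_\nu$, with $Q_\nu\wedge Du'=e_\nu$ and $\|Q_\nu\|_*\le C\omega+o(1)$. Set
\[
P'=P+\curl\psi-\sum_\nu Q_\nu .
\]
The sum is locally finite in $B$, with bounded overlap. Hence $(u',P')$ is a perturbation in $B$, and $z'$ is locally $C^\alpha$ off a relatively closed null set. Finally, $P'\wedge Du'=0$ and $|z'-z_0-\cL(D^2H_\ell)|\le C\omega+o(1)$.
\end{proof}

\subsection{Choice of patterns}
We need one pattern to split a state and another to raise the rank of a singular gradient.

\begin{lem}\label{lem:pattern}
\emph{(i)} Let $\V\subset\U$ be open, $z_0\in\V^{(1)}$ and $\epsilon>0$. There are a potential at $z_0$ and a pattern such that $z_0+\cL(\mathcal G)\subset\U$ and, for every $\ell$, we have $z_0+\cL(D^2H_\ell)\in\V$ on a fraction at least $1-\epsilon$ of each box.

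\emph{(ii)} Let $z_0=(F,\tilde A(F))$, where $Z(F^TF,m(F))\ne0$. There are a potential at $z_0$ and a pattern such that $z_0+\cL(\mathcal G)\subset\U$.
\end{lem}

\begin{proof}
(i) If $z_0\in\V$, take $\cL=0$. Otherwise $z_0$ is interior to a segment in a $\xi$-fibre with endpoints in $\V$. After tilting the segment slightly, $\det F$ is not constant on it. By Lemma \ref{lem:pot}(i), its endpoints are $z_0+t_\pm\cL(\xi\otimes\xi)$ with $t_-<0<t_+$. Choose a smooth periodic function $h$ with $t_-\le h''\le t_+$ and with $h''\in\{t_-,t_+\}$ on most of a period. Choose a cutoff $0\le\chi\le1$ in $C_c^\infty((0,1)^3)$ that equals one on most of the cube. The Hessian of $n^{-2}\chi(x)h(nx\cdot\xi)$ is
\[
\chi(x)\,h''(nx\cdot\xi)\,\xi\otimes\xi+O(1/n).
\]
For large $n$, Lemma \ref{lem:spline} then gives a spline $L$ supported in the cube such that $z_0+\cL(D^2L)$ lies in the relatively open set $\widehat\U$, and lies in $\V$ on a set of measure at least $1-\epsilon$.

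For each of the finitely many values $G$ of $D^2L$, the polynomial $t\mapsto\det(F_0+tTG)$ is nonzero. Multiplying $L$ by a suitable number near one, we may assume that all the states lie in $\widehat\U\cap\cM^*=\U$. Take $\Theta=I$ and all weights equal to one.

(ii) If $F$ is invertible, take $\cL=0$ and use Corollary \ref{cor:law}. Otherwise use the potential of Lemma \ref{lem:pot}(ii). By Lemma \ref{lem:spline} there is a spline $L$ with $D^2L>0$ a.e. on the unit cube. For $\Theta=I$, every value of $D^2H_\ell$ has the form $G=\sum_jt_jG_j$, where each $G_j$ is a value of $D^2L$, possibly zero, and at least one is positive definite. The determinant of $\Pi G\Pi$ on $\ker F$ is therefore a nonzero polynomial in the weights. Choose small weights at which none of these finitely many polynomials vanishes. By Corollary \ref{cor:law}, $z_0+\cL(\Pi G\Pi)\in\U$ for each value $G$.

Now take $\Theta=\Pi+\theta(I-\Pi)$. The values of the Hessian become $\Theta G\Theta$, and these tend to $\Pi G\Pi$ as $\theta\to0$. Since $\U$ is open in $\cM$, a small $\theta>0$ gives the result.
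\end{proof}

\section{The admissible set and the proofs of the main theorems}\label{sec:proof}

\subsection{The admissible set}
Let $(u^*,P^*)$ be given by Theorem \ref{thm:mono}. Let $\Omega_w$ be the set of points near which $Du^*$ is of class $C^\alpha$ and at which $F=Du^*$ satisfies $Z(F^TF,m(F))\ne0$. This set is open, and $Du^*\in\mathcal B$ on it. By Theorem \ref{thm:mono} and Lemma \ref{lem:law},
\begin{equation}\label{outside}
P^*=A(Du^*),\quad S(Du^{*T}Du^*)\ge0\qquad\mbox{a.e. in $\Omega\setminus\Omega_w$.}
\end{equation}
Let $\mathcal A$ be the set of perturbations $(u,P)$ of $(u^*,P^*)$ in $\Omega_w$ such that, on some open subset of $\Omega_w$ of full measure, $(Du,P)$ is locally $C^\alpha$ with values in $\U$. Since $\U$ and $\mathcal B$ are bounded, $(Du-Du^*,P-P^*)$ is uniformly bounded on $\mathcal A$.

\begin{lem}\label{lem:nonempty}
The set $\mathcal A$ is nonempty.
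\end{lem}

\begin{proof}
Let $x_0\in\Omega_w$. By Lemma \ref{lem:pattern}(ii) and Theorem \ref{thm:insert}, each small box of a certain shape centered at $x_0$ carries a perturbation of $(u^*,P^*)$ whose state is locally $C^\alpha$ with values in $\U$ on an open subset of full measure. The shape depends only on $x_0$. By Vitali's covering theorem, countably many disjoint boxes of this kind cover $\Omega_w$ up to a null set. The changes in $Du^*$ and $P^*$ are uniformly bounded. So performing all these perturbations at once gives an element of $\mathcal A$.
\end{proof}

\subsection{The density property}

\begin{thm}\label{thm:density}
For each $(u,P)\in\mathcal A$ and $\gamma>0$ there is $(u',P')\in\mathcal A$ satisfying $(\ref{dens})$.
\end{thm}

\begin{proof}
Let $\V=\U\cap K_\gamma$. By (\ref{U}), the open sets $\V^{(k)}$ increase to $\U$. So there is $k\ge1$ such that $z=(Du,P)$ lies in $\V^{(k)}$ on $\Omega_w$, except on a set of measure less than $\gamma/2$.

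Consider the open set of points of $\Omega_w$ near which $z$ is $C^\alpha$ with values in $\V^{(k)}$. At each of its points apply Lemma \ref{lem:pattern}(i) to $\V^{(k-1)}$, and then Theorem \ref{thm:insert}. Each small box centered there carries a perturbation whose state lies a.e. in $\U$, and lies in $\V^{(k-1)}$ on a fraction at least $1-\epsilon$ of the box. By Vitali's theorem, finitely many disjoint such boxes, of diameter less than $\epsilon$, cover the open set up to measure $\epsilon$. Performing these perturbations gives a new element of $\mathcal A$. Its state lies in $\V^{(k-1)}$ on $\Omega_w$, except on a set of measure less than $\gamma/2+\epsilon(1+|\Omega|)$. The map $u$ changes by at most $2M_0\epsilon$.

We carry out this step $k$ times, with $\epsilon$ small compared with $\gamma/k$. In view of (\ref{outside}), the resulting pair satisfies (\ref{dens}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
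By Lemma \ref{lem:nonempty} and Theorem \ref{thm:density}, the set $\mathcal A$ satisfies the hypotheses of Theorem \ref{thm:baire}. Hence (\ref{P}) has a weak solution satisfying (\ref{eta}). \qed

\subsection{Proof of Theorem \ref{thm:2}}
Let $u$ be a weak solution satisfying (\ref{eta}) for some $\eta\ge0$, and let $v=u+\phi$ with $\phi\in V$. The function $W$ is convex, with gradient $S/2$. Hence
\[
W(Dv^TDv)\ge W(Du^TDu)+A(Du):D\phi+\tfrac12S(Du^TDu):D\phi^TD\phi .
\]
Integrating and using the equation, we get
\begin{equation}\label{almost}
J(u)\le J(v)+\frac\eta2\|Dv-Du\|_{L^2}^2\quad\forall\,v\in u_0+V .
\end{equation}
Testing the equation with $u-u_0$ bounds $\|Du\|_{L^4}$ in terms of the data alone. So $J(u_\eta)\to\inf J$ as $\eta\to0$. If the infimum is not attained, the energies $J(u_\eta)$ take infinitely many values. Also, by (\ref{almost}), a solution with $\eta=0$ would be a minimizer.

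For the last assertion, choose $0<d<c<1$, and define $a>1$ by $2\kappa a^2=b-(1+\kappa)c^2$. Let $u_0(x)=(ax_1,ax_2,dx_3)$ and $C_*=\diag(a^2,a^2,c^2)$. Then $S(C_*)=(a^2-c^2)\diag(1,1,0)$. Expanding $W$ about $C_*$, we find for $v=u_0+\phi$ with $\phi\in W_0^{1,4}$ that
\begin{equation}\label{example}
J(v)=|\Omega|W(C_*)+\int_\Omega\Big(\frac{a^2-c^2}2\big(|\partial_1\phi|^2+|\partial_2\phi|^2\big)+W_2(Dv^TDv-C_*)\Big)dx,
\end{equation}
where $W_2$ is a positive definite quadratic form. Fine laminates with gradients $\diag(a,a,\pm c)$, cut off near $\partial\Omega$, show that $\inf J=|\Omega|W(C_*)$. A minimizer would have $\partial_1\phi=0$, hence $\phi=0$, and also $Dv^TDv=C_*$. This is impossible because $d<c$. \qed

\section{Further remarks}\label{sec:remarks}

Changes of orientation cannot be excluded from Theorem \ref{thm:1}. In the example just given, (\ref{example}) shows that $Du_\eta^TDu_\eta\to C_*$ in $L^2$. Suppose that $\det Du_\eta>0$ a.e. along a sequence $\eta\to0$. Then the distance of $Du_\eta$ from $SO(3)C_*^{1/2}$ tends to zero in $L^2$. By the rigidity estimate of \cite{FJM}, a subsequence of $Du_\eta$ converges to a single matrix in that set. This contradicts the fact that $Du_\eta$ has mean $\diag(a,a,d)$. We do not address whether (\ref{P}) has other solutions, of higher energy, that preserve orientation.

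By Theorem \ref{thm:2}, every weak limit of the solutions $u_\eta$ as $\eta\to0$ minimizes the relaxed energy of \cite{LR}. Thus some relaxed minimizer is always a limit of exact equilibria of the original material under the same loads.

Finally, the modified stress and the hull were constructed using isotropy and $\lambda>0$. Lemma \ref{lem:corr} and Theorem \ref{thm:insert} do not involve the constitutive law. They use only the balance of forces and moments.

\begin{thebibliography}{99}

\bibitem{AG} G. Anzellotti and M. Giaquinta, {\em Convex functionals and partial regularity}, Arch. Rational Mech. Anal., {\bf 102} (1988), 243--272.

\bibitem{Ba1} J.M. Ball, {\em Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal., {\bf 63} (1977), 337--403.

\bibitem{Ba2} J.M. Ball, {\em Some open problems in elasticity}, in ``Geometry, mechanics, and dynamics,'' Springer, New York, 2002, 3--59.

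\bibitem{Be} F.J. Belinfante, {\em On the current and the density of the electric charge, the energy, the linear momentum and the angular momentum of arbitrary fields}, Physica, {\bf 7} (1940), 449--474.

\bibitem{BHR} C. de Boor, K. H\"ollig and S. Riemenschneider, ``Box splines,'' Springer, New York, 1993.

\bibitem{Ci} P.G. Ciarlet, ``Mathematical elasticity, Vol. I: Three-dimensional elasticity,'' North-Holland, Amsterdam, 1988.

\bibitem{CMO} S. Conti, S. M\"uller and M. Ortiz, {\em Data-driven finite elasticity}, Arch. Ration. Mech. Anal., {\bf 237} (2020), 1--33.

\bibitem{CM} M. Costabel and A. McIntosh, {\em On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z., {\bf 265} (2010), 297--320.

\bibitem{DM} B. Dacorogna and P. Marcellini, ``Implicit partial differential equations,'' Birkh\"auser, Boston, 1999.

\bibitem{Ev} L.C. Evans, {\em Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal., {\bf 95} (1986), 227--252.

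\bibitem{FJM} G. Friesecke, R.D. James and S. M\"uller, {\em A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math., {\bf 55} (2002), 1461--1506.

\bibitem{GH} D.Y. Gao and E. Hajilarov, {\em Analytic solutions to 3-D finite deformation problems governed by St Venant--Kirchhoff material}, arXiv:1504.02865.

\bibitem{Gr} M. Gromov, ``Partial differential relations,'' Springer, Berlin, 1986.

\bibitem{HS} T.J. Healey and H.C. Simpson, {\em Global continuation in nonlinear elasticity}, Arch. Rational Mech. Anal., {\bf 143} (1998), 1--28.

\bibitem{HKKS} D. Henrion, M. Korda, M. Kru\v z\'\i k and K. Sehnalov\'a, {\em Semidefinite relaxations for nonlinear elasticity with energies convex in the Cauchy--Green strain tensor}, arXiv:2604.13566.

\bibitem{KY1} S. Kim and B. Yan, {\em Convex integration and infinitely many weak solutions to the Perona--Malik equation in all dimensions}, SIAM J. Math. Anal., {\bf 47} (2015), 2770--2794.

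\bibitem{KY2} S. Kim and B. Yan, {\em On Lipschitz solutions for some forward-backward parabolic equations. II: The case against Fourier}, Calc. Var. Partial Differential Equations, {\bf 56} (2017), Art. 67.

\bibitem{Ki} B. Kirchheim, {\em Rigidity and geometry of microstructures}, Habilitation thesis, University of Leipzig, 2003.

\bibitem{LR} H. Le Dret and A. Raoult, {\em The quasiconvex envelope of the Saint Venant--Kirchhoff stored energy function}, Proc. Roy. Soc. Edinburgh Sect. A, {\bf 125} (1995), 1179--1192.

\bibitem{Li} Z. Li, {\em Existence of minimizers and microstructure in nonlinear elasticity}, Nonlinear Anal., {\bf 27} (1996), 297--308.

\bibitem{Ln} J.-L. Lions, ``Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires,'' Dunod, Paris, 1969.

\bibitem{Ma} C. Mardare, {\em Existence of minimizers for the pure displacement problem in nonlinear elasticity}, hal-00959067.

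\bibitem{MS1} S. M\"uller and V. \v Sver\'ak, {\em Convex integration with constraints and applications to phase transitions and partial differential equations}, J. Eur. Math. Soc., {\bf 1} (1999), 393--422.

\bibitem{MS2} S. M\"uller and V. \v Sver\'ak, {\em Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2), {\bf 157} (2003), 715--742.

\bibitem{Ra} A. Raoult, {\em Non-polyconvexity of the stored energy function of a Saint Venant--Kirchhoff material}, Apl. Mat., {\bf 31} (1986), 417--419.

\bibitem{SGA} S. Singh, J. Ginster and A. Acharya, {\em A hidden convexity of nonlinear elasticity}, arXiv:2401.08538.

\bibitem{Va} T. Valent, ``Boundary value problems of finite elasticity,'' Springer, New York, 1988.

\bibitem{Zh} K. Zhang, {\em Existence of infinitely many solutions for the one-dimensional Perona--Malik model}, Calc. Var. Partial Differential Equations, {\bf 26} (2006), 171--199.

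\end{thebibliography}
\end{document}
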